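\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\sgn}{sgn}

\title{Shock formation and global regularity of the time-fractional Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which smooth bounded solutions of the inviscid Burgers equation with a Caputo time derivative of order $\alpha\in(0,1)$ form shocks. The solution is smooth for all time if and only if the sign of the initial datum is nondecreasing. When the steepest point of the datum is a zero, we find the exact blowup time and, apart from a borderline case, prove convergence to a self-similar profile. The solution forms a cusp whose H\"older exponent is given in terms of Gamma functions. For $\alpha\le 1/2$ the exponent does not depend on the datum, and the cusp carries a logarithmic correction. This blowup occurs for an open set of data if $\alpha\le1/3$, and it is unstable if $\alpha\ge2/5$. The proof treats the logarithm of the distance to the singular point as an evolution variable, which turns the blowup into a nonlocal quasilinear front of Fisher--KPP type.
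\end{abstract}

\maketitle

\section{Introduction}
The time-fractional Burgers equation is the inviscid Burgers equation with a Caputo derivative of order $\alpha\in(0,1)$ in place of the time derivative,
\begin{equation}\label{eq:B}
D^\alpha u+u\,\partial_xu=0,\qquad u(0,x)=u_0(x),
\end{equation}
where
\[
D^\alpha u=\partial_tI^{1-\alpha}(u-u_0),\qquad I^\alpha g(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-t')^{\alpha-1}g(t')\,dt'.
\]
It is the basic example of a scalar conservation law with memory,
\begin{equation}\label{eq:CL}
D^\alpha u+\partial_xf(u)=0.
\end{equation}
See \cite{LMZ,CDMV} for the modelling background. By shock formation we mean that $\partial_xu$ becomes unbounded in finite time while $u$ stays bounded.

Memory has a regularizing effect. Gripenberg and Londen \cite{GL} found Riemann problems for \eqref{eq:CL} whose solutions are continuous for $t>0$. Gripenberg, Cl\'ement and Londen \cite{GCL} studied the regularity of solutions when $f'>0$, as well as a Riemann problem for \eqref{eq:B}. Generalized solutions are treated in \cite{CGL}, the related Hamilton--Jacobi equations in \cite{GN}, and numerical schemes in \cite{LMZ}.

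On the other hand, Coclite, Dipierro, Maddalena and Valdinoci \cite{CDMV} asked how memory affects singularity formation in \eqref{eq:B}. They showed that the linear solution $u=-xa(t)$, with $D^\alpha a=a^2$, blows up in finite time. This solution is unbounded from the start, and it becomes infinite at every $x\ne0$ at once. Test function arguments give blowup for some boundary value problems \cite{AAKT}. These results leave open which smooth bounded data form shocks, and what the singularity looks like.

In this paper we answer the first question, and we answer the second for data whose steepest point is a zero. The precise statements are Theorems \ref{thm:crit}, \ref{thm:profile} and \ref{thm:open}.

\begin{theorem}[Rough statement of the main results]
A smooth solution of \eqref{eq:B} is global if and only if $\sgn u_0$ is nondecreasing. If the steepest descent of $u_0$ occurs at a zero, then, outside a borderline case, the solution forms an asymptotically self-similar shock at that point, with an explicit H\"older exponent. For $\alpha\le\frac13$ there is an open set of data for which
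\[
u(T_*,x)\sim\mp C_\pm|x-x_*|^{h}\,\big|\log|x-x_*|\big|^{p}\qquad\text{as }x\to x_*^\pm,
\]
where $h\in(1-\alpha,1)$ and $p>0$ are explicit and depend only on $\alpha$.
\end{theorem}

\begin{remark}[Comparison to the classical equation]
For $\alpha=1$ a solution is global if and only if $u_0$ itself is nondecreasing. For $\alpha<1$, a positive datum never forms a shock, however steep it is. Also, for $\alpha=1$ the exponent of the cusp is dictated by the Taylor expansion of the datum. For $\alpha<1$ this is true for at most finitely many Taylor orders, and all higher orders give one and the same exponent.
\end{remark}

\begin{remark}[The difficulties and the tools]
Equation \eqref{eq:B} has no characteristics and no Galilean invariance. The nonlocal term is of leading order at the singularity, and the profile is not explicit. What replaces characteristics is that the zeros of $u$ do not move, and that between zeros \eqref{eq:B} is a nonlocal parabolic equation in which $x$ plays the role of time.

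Several of our tools come from other problems. We first close pointwise bounds in self-similar variables and identify the limit afterwards, as is done for shocks in \cite{BSV} and, with a nonlocal term, in \cite{Yang}. The identification of anomalous similarity exponents with front speeds goes back to \cite{BZ}. The logarithm is Bramson's correction \cite{Bramson}. We obtain it by the method of Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR,NRR}, which has been applied to semilinear nonlocal equations in \cite{Graham,Roq}. Our H\"older estimate adapts an argument of Silvestre \cite{Sil} to a one-sided kernel, and the Lipschitz estimate uses a nonlinear lower bound like those of Constantin and Vicol \cite{CV}. The comparison with linear solutions parallels the theory of waiting times \cite{ACK}.
\end{remark}

\begin{remark}[Future directions]
For $\alpha\ge\frac25$ the self-similar blowup found here is unstable. Theorem \ref{thm:crit} still decides which data form shocks, but we do not describe the generic singularity in this range. We also do not treat the borderline cases $n=\mu_*$ in Theorem \ref{thm:profile} and $\mu_*=1$ in Theorem \ref{thm:open}.
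\end{remark}

\subsection{Strategy of the proof}
Near a zero at the origin we write $u=-xa(t)(1-V)$ and use the variables $y=-\log|x|$ and $s=-\log(T_*-t)$. The state $V=0$ is unstable as $y$ grows, and it is invaded by the state $V=1$ along a front $s=\sigma(y)$.

\textbf{Step 1:} We show that $\partial_xu$ stays bounded as long as $u/u_0$ does. Comparison with linear solutions and a moment inequality then give the criterion.

\textbf{Step 2:} We locate the front up to a bounded error, by barriers. For an open set of data $V$ has no sign, so three lower bounds are propagated together in a bootstrap.

\textbf{Step 3:} We estimate $u$ behind the front. This gives the size of the cusp.

\textbf{Step 4:} We find the exact asymptotics of $V$ at the leading edge of the front.

\textbf{Step 5:} A weighted $L^1$ contraction shows that only one blowup limit has this leading edge. This constructs the profile and proves convergence to it.

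\subsection{Paper outline}
\begin{itemize}
\item Section \ref{sec:self} introduces the exponents and the self-similar variables.
\item Section \ref{sec:results} states the results.
\item Section \ref{sec:lip} contains the estimates for Step 1.
\item Section \ref{sec:boot} contains Steps 2 and 3, and Section \ref{sec:conv} contains Steps 4 and 5.
\item Section \ref{sec:proof} proves the theorems.
\item Appendix \ref{ap:lwp} treats local well-posedness, and Appendix \ref{ap:ode} the equation $D^\alpha a=a^2$.
\end{itemize}
The letters $c,C$ denote positive constants that may change from line to line.

\section{Self-similar transformation}\label{sec:self}
\subsection{Solutions and the maximum principle}
Let $\Omega$ be the line or a circle. We view functions on the circle as periodic functions on $\R$. Our class of data is
\[
\mathcal D=\{u_0\in L^\infty(\Omega):\ u_0'\in H^k(\Omega)\text{ for all }k\}.
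\]
We assume that $f$ is smooth and
\begin{equation}\label{eq:flux}
f(0)=f'(0)=0,\qquad 0<c\le f''\le1.
\end{equation}
A solution on $[0,T)$ is a function with $u-u_0\in C([0,T);H^k)$ for all $k$ and $u=u_0-I^\alpha\partial_xf(u)$. By Appendix \ref{ap:lwp} there is a unique maximal solution. If its lifespan $T_*$ is finite, then $u_x$ is unbounded. The reflection $u\mapsto-u(t,-x)$ preserves the equation, with flux $f(-u)$.

We extend functions of time to $t<0$ by their initial values. If $w=w(0)+I^\alpha g$ with $g$ continuous, then for $t>0$
\begin{equation}\label{eq:marchaud}
g(t)=D^\alpha w(t)=\lim_{\epsilon\to0}c_\alpha\int_{-\infty}^{t-\epsilon}\frac{w(t)-w(t')}{(t-t')^{1+\alpha}}\,dt',\qquad c_\alpha=\frac\alpha{\Gamma(1-\alpha)},
\end{equation}
and the truncated integrals are bounded by $\sup_{[0,t]}|g|$; see \cite[\S6.1]{SKM}. We use \eqref{eq:marchaud} to define $D^\alpha$ for functions with a general past. If $w$ attains its maximum over $(-\infty,t]$ at $t$, then $D^\alpha w(t)\ge0$, with strict inequality unless $w$ is constant there.

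Apply this to $u$ and to $P=-u_x$, which solves
\begin{equation}\label{eq:P}
D^\alpha P+f'(u)P_x=f''(u)P^2.
\end{equation}
We obtain
\begin{equation}\label{eq:max}
|u|\le\|u_0\|_{L^\infty},\qquad u_x\le L:=\|u_0'\|_{L^\infty}.
\end{equation}
For fixed $x$ we have the linear equation $D^\alpha u=-(f'(u)/u)\,u_x\,u$, where $0<f'(u)/u\le1$. Hence $u(t,x)=0$ if $u_0(x)=0$. Otherwise let $w=u/u_0$. At a running minimum with $0\le w<1$ we have $-Lw\le D^\alpha w\le(w-1)t^{-\alpha}/\Gamma(1-\alpha)$. Therefore
\begin{equation}\label{eq:sign}
u(t,x)/u_0(x)\ge\big(1+\Gamma(1-\alpha)Lt^\alpha\big)^{-1}.
\end{equation}

\subsection{The linear solution and the exponents}
For $m>0$ let $a_m$ solve $a_m=m+I^\alpha a_m^2$. It is nondecreasing, since its Picard iterates are, and $a_m(t)=m\,a_1(m^{1/\alpha}t)$. The function $a_1$ tends to infinity at a finite time $T_\alpha$ \cite{CDMV}, so $a_m$ blows up at time $T_\alpha m^{-1/\alpha}$. We write $a$ for the solution with $m=T_\alpha^\alpha$, which blows up at $t=1$. Put
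\[
s=-\log(1-t),\qquad a_*=\frac{\Gamma(2\alpha)}{\Gamma(\alpha)},\qquad a(t)=a_*e^{\alpha s}b(s).
\]
The next lemma is proved in Appendix \ref{ap:ode}. Its leading order agrees with the asymptotic analysis of \cite{RO}.

\begin{lemma}\label{lem:ode}
For $s\ge0$ we have $0<1-b(s)\le Ce^{-\alpha s}$.
\end{lemma}

Define
\[
\mu(\lambda)=\frac{\Gamma(\lambda+2\alpha)}{a_*\Gamma(\lambda+\alpha)}-2,\qquad
\nu(r)=\frac{c_\alpha}{a_*}\frac{e^{(1-\alpha)r}}{(e^r-1)^{1+\alpha}},\qquad
\cL_\infty w(s)=\int_0^\infty\big(w(s)-w(s-r)\big)\nu(r)\,dr.
\]
Note that $\int_0^\infty\min(r,1)e^{\theta r}\nu(r)\,dr<\infty$ for $\theta<2\alpha$. We have the Beta integral
\begin{equation}\label{eq:power}
D^\alpha(1-t)^{-p}=\frac{\Gamma(p+\alpha)}{\Gamma(p)}(1-t)^{-p-\alpha},\qquad p>0.
\end{equation}
Together with a change of variables in \eqref{eq:marchaud}, it gives
\begin{equation}\label{eq:Linf}
D^\alpha(a_*e^{\alpha s}w)=a_*^2e^{2\alpha s}(\cL_\infty+1)w,\qquad \mu(\lambda)+1=\int_0^\infty(1-e^{-\lambda r})\nu(r)\,dr.
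\end{equation}
So $\mu$ is increasing and strictly concave on $[0,\infty)$, with $\mu(0)=-1$, $\mu(1)=0$ and $\mu(\lambda)\sim\lambda^\alpha/a_*$ at infinity. Hence $\mu(\lambda)/\lambda$ increases up to a unique maximum point $\lambda_*>1$ and then decreases. We set $\mu_*=\mu(\lambda_*)$, so that $\lambda_*\mu'(\lambda_*)=\mu_*$.

\begin{lemma}\label{lem:mu}
We have $\mu_*<1$ if $\alpha\le\frac13$, $\mu_*<2$ if $\alpha\le\frac12$, and $\mu_*>1$ if $\alpha\ge\frac25$.
\end{lemma}
\begin{proof}
Let $q=e^{-\alpha r}$. The integral formula for $\Gamma'/\Gamma$ gives
\[
\frac{\mu_*}{\mu_*+2}=\frac{\lambda_*\mu'(\lambda_*)}{\mu_*+2}=\int_0^\infty\lambda_*e^{-\lambda_*r}\,\frac{q-q^2}{1-e^{-r}}\,dr.
\]
The last fraction is at most $q/(1+q+q^2)<\frac13$ if $\alpha\le\frac13$, and at most $q/(1+q)<\frac12$ if $\alpha\le\frac12$. It is always at least $\alpha q$. Since $\mu(2)/2=\alpha/(1+\alpha)<2\alpha/(2+\alpha)=\mu(3)/3$, we have $\lambda_*>2$. So the integral exceeds $2\alpha/(2+\alpha)$, which is at least $\frac13$ if $\alpha\ge\frac25$.
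\end{proof}

\subsection{Equations in self-similar variables}\label{sec:vars}
Let $u$ solve \eqref{eq:B} with $u_0(0)=0$ and $u_0'(0)=-m<0$. By the scaling $u\mapsto k^\alpha u(kt,x)$ we normalize $m=T_\alpha^\alpha$. Then \eqref{eq:P} gives $u_x(t,0)=-a(t)$, so $T_*\le1$. By reflection it is enough to study $x<0$. Take $Y$ such that $u_0>0$ on $[-e^{-Y},0)$, and for $y\ge Y$ set
\[
x=-e^{-y},\qquad u=-xA(t,y),\qquad A=a(t)W(y,s),\qquad V=1-W.
\]
By \eqref{eq:sign}, $W>0$. For $s\le0$ we have $V=V_0(y):=1+u_0(x)/(mx)$. For $s>0$,
\begin{gather}
D^\alpha A+AA_y=A^2,\qquad WW_y+\cL W=-VW,\label{eq:A}\\
\cN[V]:=V_y-V+\frac{\cL V}{1-V}=0.\label{eq:V}
\end{gather}
Here $\cL$ is defined by $D^\alpha(aw)=a^2(\cL+1)w$, that is,
\begin{equation}\label{eq:L}
\cL w=\frac{c_\alpha}{a(t)^2}\int_{-\infty}^t\frac{a(t')\,(w(t)-w(t'))}{(t-t')^{1+\alpha}}\,dt'
=\int_0^\infty\big(w(s)-w(s-r)\big)\frac{b(s-r)}{b(s)^2}\nu(r)\,dr.
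\end{equation}
For $s\le0$ we have $b=me^{-\alpha s}/a_*$. So Lemma \ref{lem:ode} gives, for $s\ge0$,
\begin{equation}\label{eq:Ldiff}
\Big|\frac{b(s-r)}{b(s)^2}-1\Big|\le Ce^{\alpha(r-s)},\qquad
|(\cL-\cL_\infty)w(s)|\le Ce^{-\alpha s}\sup_{(-\infty,s]}(|w|+|w'|).
\end{equation}

We compare $V$ with barriers $E$ as follows. Suppose that $V<E$ for $y=Y$ and for $s\le0$. Since $\cL$ only looks backward in $s$, we may restrict to $s\le\bar s$ for any $\bar s$ within the lifespan. If the inequality fails, there is then a least $y$ at which $V=E$ for some $s>0$. We call such a point a \emph{first contact}. There $V_y\ge E_y$ and $\cL V\ge\cL E$, so $\cN[E]\le0$. At a first contact with a lower barrier, $\cN[E]\ge0$. We will also use
\begin{equation}\label{eq:split}
\cN[E]=(\partial_y-1+\cL)E+\frac{E\,\cL E}{1-E}.
\end{equation}

\begin{lemma}\label{lem:eigen}
For $\lambda>0$ there is a continuous $\phi_\lambda\ge1$ with $\phi_\lambda=1$ for $s\le0$ and $\cL\phi_\lambda=(\mu(\lambda)+1)\phi_\lambda$ for $s>0$. As $s\to\infty$, $e^{-\lambda s}\phi_\lambda$ has a finite positive limit.
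\end{lemma}
\begin{proof}
Solve the linear Volterra equation $a\phi_\lambda=m+(\mu(\lambda)+2)I^\alpha(a^2\phi_\lambda)$. Its Neumann series shows that $\phi_\lambda\ge1$. On $[0,\infty)$ the function $\psi=e^{-\lambda s}b\phi_\lambda$ solves
\[
\psi=\frac m{a_*}e^{-(\alpha+\lambda)s}+k*(b\psi),\qquad k(r)=\frac{\Gamma(\lambda+2\alpha)}{\Gamma(\lambda+\alpha)\Gamma(\alpha)}e^{-(\lambda+\alpha)r}(1-e^{-r})^{\alpha-1},
\]
and $k$ is a probability density with finite mean. By the renewal theorem \cite[XI.1]{Feller}, the solution of $\psi=F+k*\psi$ has a finite limit whenever $F$ is continuous and decays exponentially. Since $b\le1$, our $\psi$ is therefore bounded. Then $k*((1-b)\psi)$ decays exponentially, and the same theorem shows that $\psi$ converges.

To see that the limit is positive, let $w=e^{\lambda s}+e^{(\lambda-\epsilon)s}$ with $0<\epsilon<\min(\alpha,\lambda)$. By \eqref{eq:Linf} and \eqref{eq:Ldiff}, $\cL w<(\mu(\lambda)+1)w$ for $s\ge s_1$, if $s_1$ is large. Choose $c$ with $\phi_\lambda>cw$ for $s\le s_1$. At a first point where $\phi_\lambda=cw$ we would have $\cL\phi_\lambda\le c\cL w<(\mu(\lambda)+1)\phi_\lambda$. So $\phi_\lambda>cw$ everywhere.
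\end{proof}

\section{Main results}\label{sec:results}
\subsection{Initial data}
For $u_0\in\mathcal D$, the steepest descending chord through $x$ is measured by
\[
S(x)=\sup_{x'\in\R,\ x'\ne x}\frac{u_0(x')-u_0(x)}{x-x'}\ge0.
\]
Chord slopes are averages of $u_0'$. Hence $S$ is continuous, it tends to $0$ at infinity if $\Omega=\R$, and the map $u_0'\mapsto S$ is $1$-Lipschitz in $L^\infty$.

We call $u_0\in\mathcal D$ \emph{centered of order $n$} if $u_0'$ attains its minimum $-m<0$ over $\Omega$ only at the origin, and
\[
u_0(x)=-mx+\kappa x^{n+1}+O(|x|^{n+2}),\qquad\kappa\ne0.
\]
Then $n\ge2$ is even and $\kappa>0$. For example, $-\sin x$ and $-\tanh x$ are centered of order $2$. For $n>0$ with $n\ne\mu_*$ we define $\lambda$ and $\gamma$ by
\begin{equation}\label{eq:exp}
\mu(\lambda)=n,\ \ \gamma=0\quad\text{if }n<\mu_*;\qquad\quad \lambda=\lambda_*,\ \ \gamma=\tfrac32\quad\text{if }n>\mu_*.
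\end{equation}
We put
\[
\beta=\mu(\lambda)/\lambda\in(0,1),\qquad\tau(x)=|x|^\beta\,\big|\log|x|\big|^{-\gamma/\lambda}.
\]

\subsection{Statement of the theorems}
\begin{theorem}[Sharp criterion]\label{thm:crit}
Let $f$ satisfy \eqref{eq:flux}, and let $u$ be the solution of \eqref{eq:CL} with datum $u_0\in\mathcal D$. If $\sgn u_0$ is nondecreasing on $\R$, then $T_*=\infty$. Otherwise $m:=\sup\{S(z):u_0(z)=0\}$ is positive,
\[
T_\alpha m^{-1/\alpha}\le T_*<\infty,
\]
and $u_x$ is unbounded below on $[0,T_*)\times\Omega$, while $u$ is bounded.
\end{theorem}

Here $\sgn0=0$. Any smooth flux with $f''>0$ can be brought to the form \eqref{eq:flux} by changing it outside the range of $u_0$, shifting $u$ and rescaling $x$. The criterion then says that $\sgn f'(u_0)$ is nondecreasing.

\begin{theorem}[Self-similar profile]\label{thm:profile}
Let $u_0$ be centered of order $n\neq\mu_*$, and let $u$ solve \eqref{eq:B}.
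\begin{enumerate}
\item The blowup time is $T_*=T_\alpha m^{-1/\alpha}$, and $u_x(t,0)=-a_*(T_*-t)^{-\alpha}+O(1)$. Outside any neighborhood of the origin, $u_x$ is bounded up to time $T_*$.
\item There are constants $K_\pm>0$ such that, with $\tau_\pm=K_\pm\tau(x)$,
\begin{equation}\label{eq:asym}
u(t,x)=-\frac x{\tau_\pm^\alpha}\,\Phi\Big(\frac{T_*-t}{\tau_\pm}\Big)\big(1+o(1)\big)\qquad\text{as }(t,x)\to(T_*,0^\pm),\ t\le T_*.
\end{equation}
The profile $\Phi$ is continuous and positive on $[0,\infty)$, and it depends only on $\alpha$ and $\lambda$. It satisfies $\rho^\alpha\Phi(\rho)<a_*$, and $\rho^\alpha\Phi(\rho)\to a_*$ as $\rho\to\infty$.
\item In particular, there are constants $C_\pm>0$ such that
\[
u(T_*,x)\sim\mp C_\pm|x|^{1-\alpha\beta}\,\big|\log|x|\big|^{\alpha\gamma/\lambda}\qquad\text{as }x\to0^\pm.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By Lemma \ref{lem:mu}, for $\alpha\le\frac12$ all centered data have $\lambda=\lambda_*$ and a logarithmic correction. As $\alpha\to1$ we have $\mu(\lambda)\to\lambda-1$, and so $\mu_*\to\infty$. For $n=2$ the exponent $1-\alpha\beta$ then tends to the classical value $\frac13$.
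\end{remark}

\begin{theorem}[Open set of initial data]\label{thm:open}
Consider \eqref{eq:B}.
\begin{enumerate}
\item Let $\mu_*<1$, as is the case for $\alpha\le\frac13$. If $u_0\in\mathcal D$ is close enough in $W^{2,\infty}$ to a given centered datum, then $u_0$ has a unique zero $x_*$ near the origin. All conclusions of Theorem \ref{thm:profile} hold at $x_*$, with $m=-u_0'(x_*)$, $\lambda=\lambda_*$ and $\gamma=\frac32$.
\item Let $\mu_*>1$, as is the case for $\alpha\ge\frac25$. If $u_0(0)=0$, $u_0'(0)=-m<0$ and $u_0''(0)\ne0$, then conclusions (1) and (2) of Theorem \ref{thm:profile} do not both hold, for any of the profiles in that theorem.
\end{enumerate}
\end{theorem}

\section{Lipschitz estimates}\label{sec:lip}
\begin{lemma}[H\"older estimate]\label{lem:holder}
Let $w(t,x)$ be continuous on $(-\infty,0]\times[-1,0]$, with $|w|\le1$. Suppose that $w_x$ and $D^\alpha w$ exist on $(-1,0]^2$, and that there
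\[
|w_x+qD^\alpha w|\le1,\qquad\Lambda^{-1}\le q(t,x)\le\Lambda.
\]
Then $|w(t,x)-w(0,0)|\le C(|t|+|x|)^{\delta_0}$, where $C$ and $\delta_0\in(0,\alpha)$ depend only on $\alpha$ and $\Lambda$.
\end{lemma}
\begin{proof}
We first show that there are $\epsilon,\theta>0$ with the following property. Let $M(x)=\int_{-2}^{-1}w\,dt$. Suppose that $w\ge0$ on $[-2,0]\times[-1,0]$, that $w_x+qD^\alpha w\ge-\epsilon$ on $(-1,0]^2$, and that
\[
\sup_x\int_{-\infty}^{-2}w_-|t|^{-1-\alpha}dt\le\epsilon,\qquad\int_{-1}^{-1/2}M\,dx\ge\tfrac14.
\]
Then $w\ge\theta$ on $[-\frac14,0]\times[-\frac12,0]$.

Let $\chi=(t+\frac{1-x}2)_+\le1$. Where $\chi>0$, Young's inequality gives
\[
\chi_x+qD^\alpha\chi\le-\tfrac12+\Lambda\chi^{1-\alpha}/\Gamma(2-\alpha)\le C_1\chi.
\]
Let $c_0=c_\alpha/(4\Lambda)$, let $h'=c_0M-C_1h$ with $h(-1)=0$, and set
\[
\psi=h(x)\chi-(2+4c_\alpha\Lambda)\epsilon(2+x).
\]
Suppose there is a least $x$ at which $w=\psi$ for some $t\in[-2,0]$. There $x>-1$ and $\chi>0$, so $t>-1$. Also $w_x\le\psi_x$, and \eqref{eq:marchaud} gives $D^\alpha(w-\psi)\le-\frac14c_\alpha M+4c_\alpha\epsilon$. These imply $w_x+qD^\alpha w\le-2\epsilon$, a contradiction. So $w>\psi$. On $[-\frac14,0]\times[-\frac12,0]$ we have $h\chi\ge c_0e^{-C_1}/16$, which proves the property for small $\epsilon$.

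Now fix $\rho\le\frac18$ with $\rho^\alpha\le\frac12$, and let $Q_k=[-2\rho^k,0]\times[-\rho^{k\alpha},0]$. We construct nested intervals $I_k\supset w(Q_k)$ of length $K\rho^{k\delta_0}$, where $K=2+1/\epsilon$ and $I_0\supset[-1,1]$. Given $I_0,\dots,I_k$, rescale $Q_k$ to $Q_0$ and $I_k$ to $[0,1]$. The rescaled function satisfies $|w_x+qD^\alpha w|\le\epsilon$. For $t\le-2$, its distance to $[0,1]$ is at most $(|t|/\rho)^{\delta_0}-1$. So if $\delta_0$ is small, the property applies to $w$ or to $1-w$. If also $\rho^{\delta_0}\ge1-\theta$, we obtain $I_{k+1}$.
\end{proof}

\begin{proposition}\label{prop:lip}
Let $T\le T_*$ be finite, let $J\subset\Omega$ be open, and suppose that $|u|\le C|u_0|$ on $[0,T)\times J$. Then $u_x$ is bounded on $[0,T)\times J'$ for every $J'$ at positive distance from $\Omega\setminus J$. In particular, if $J=\Omega$, then $T<T_*$.
\end{proposition}
\begin{proof}
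Take a smooth $\chi(x)\in[0,1]$ with bounded derivative, equal to $1$ on $J'$, whose support is at positive distance from $\Omega\setminus J$. For $T'<T$, let $\chi P$ attain its maximum over $[0,T']\times\Omega$ at $(t_0,x_0)$. By \eqref{eq:max} it suffices to bound $P_0=P(t_0,x_0)$ independently of $T'$. We may assume that the maximum exceeds $1+L$, so that $t_0>0$. At this point $|P_x|=|\chi'|P_0/\chi\le CP_0^2$, and \eqref{eq:P} gives
\begin{equation}\label{eq:upperP}
D^\alpha P(t_0,x_0)\le CP_0^2.
\end{equation}

If $u_0(x_0)=0$, then $|u|\le CL|x-x_0|$ near $x_0$, and so $P_0\le CL$. Otherwise, by reflection, let $\rho=u_0(x_0)>0$. Set $w(t,X)=u(t,x_0+c\rho X)/\rho$ for $X\in[-1,0]$, with $c$ small and independent of $x_0$. By the hypothesis and \eqref{eq:sign}, both $w$ and $g=f'(u)/\rho$ lie between two positive constants. The quantity $w_X+(c/g)D^\alpha w$ vanishes for $t>0$ and is bounded by $cL$ for $t\le0$. By Lemma \ref{lem:holder}, $w(\cdot,0)$ is bounded in $C^{\delta_0}(-\infty,T)$.

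From now on $X=0$. We have $gP=D^\alpha w$ for $t>0$, and $gP\le C$ for $t\le0$. Let $\varphi\in C_c^\infty(1,2)$ be a probability density, let $r\le1$, and put $w_r(t)=\int\varphi(\theta)w(t-r\theta)\,d\theta$. Then
\[
|w_r(t)-w_r(t')|\le C\min\big(|t-t'|^{\delta_0},\,r^{\delta_0-1}|t-t'|\big),
\]
so $|D^\alpha w_r|\le Cr^{\delta_0-\alpha}$. Since $P\le P_0$ at earlier times,
\[
D^\alpha P(t_0,x_0)\ge cr^{-\alpha}\int\varphi(\theta)\,\big(g\,(P_0-P)\big)(t_0-r\theta)\,d\theta\ge cr^{-\alpha}\big(P_0-Cr^{\delta_0-\alpha}\big).
\]
If $P_0$ is large, choose $r$ with $Cr^{\delta_0-\alpha}=P_0/2$. The right side becomes $cP_0^{1+\alpha/(\alpha-\delta_0)}$. The exponent is larger than $2$, so \eqref{eq:upperP} bounds $P_0$.
\end{proof}

\begin{lemma}\label{lem:chord}
If $\epsilon>0$ and $S(x_1)\le\epsilon$, then $|u(t,x_1)|\le\epsilon^{-1}a_\epsilon(t)|u_0(x_1)|$ for $t<\min(T_*,T_\alpha\epsilon^{-1/\alpha})$.
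\end{lemma}
\begin{proof}
We may assume that $u_0(x_1)>0$. Let $z=x_1+u_0(x_1)/\epsilon$ and $w=u/(z-x)$ for $x\le x_1$. Then $w\le\epsilon$ initially, $w\to0$ as $x\to-\infty$, and
\[
D^\alpha w+f'(u)w_x=(f'(u)/u)\,w^2\le w^2.
\]
Let $\epsilon'>\epsilon$, and consider the first time at which $w=a_{\epsilon'}$ at some point. There $f'(u)w_x\ge0$, also if the point is $x_1$, and $D^\alpha w>D^\alpha a_{\epsilon'}=w^2$. This is impossible. Let $\epsilon'\to\epsilon$.
\end{proof}

\section{Closure of bootstrap}\label{sec:boot}
We work in the setting of Section \ref{sec:vars}. With $\lambda,\gamma$ as in \eqref{eq:exp}, write $\mu=\mu(\lambda)$ and
\[
\sigma(y)=\beta y+\frac\gamma\lambda\log y,\qquad\zeta=\sigma(y)-s,
\]
so that $\tau(x)=e^{-\sigma(y)}$. Let $j=0$ if $n<\mu_*$, and $j=1$ if $n>\mu_*$. Our goal is to prove the following three properties:
\begin{gather}
V\ge-1,\qquad|V|\le C(1+\zeta_+)^je^{-\lambda\zeta_+}+Ce^{-\mu y},\tag{F1}\label{F1}\\
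\liminf_{y\to\infty}\ \inf_{\zeta\le R}V>0\qquad\text{for every }R,\tag{F2}\label{F2}\\
\lim_{\zeta\to\infty}\limsup_{y\to\infty}\big|\zeta^{-j}e^{\lambda\zeta}\,V(y,\sigma(y)-\zeta)-K_0\big|=0\qquad\text{for some }K_0>0.\tag{F3}\label{F3}
\end{gather}
We begin with a lemma that carries positivity behind the front.

\begin{lemma}\label{lem:pos}
There is $\epsilon_0\in(0,\frac12)$, depending only on $\alpha$, with the following property. Let $s\ge s_1\ge1$ and $k>0$. Suppose that $V(y,\cdot)$ is at least $-\epsilon_0k$ on $(-\infty,s_1-1]$, at least $k$ on $[s_1-1,s_1]$, and at least $V(y,s)$ on $[s_1,s]$. If $0<V(y,s)\le\epsilon_0k$, then $V_y(y,s)>0$.
\end{lemma}
\begin{proof}
Consider the first integral in \eqref{eq:L}. On the first interval, $a(t')\le Ce^{\alpha s_1}$ and $t-t'\ge(1-t')/2$, so it contributes at most $C\epsilon_0ke^{2\alpha s_1}$. The second interval contributes at most $-cke^{2\alpha s_1}$, and the third at most $0$. So $\cL V<0$ if $\epsilon_0$ is small, and \eqref{eq:V} gives $V_y>0$.
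\end{proof}

\subsection{The case $n<\mu_*$}
\begin{proposition}\label{prop:sub}
Let $1\le n<\mu_*$ and $V_0=\kappa e^{-ny}+O(e^{-(n+1)y})$ with $\kappa\ne0$. There are $\lambda'>\lambda$ and $M>0$ such that, with
\[
E_1=\kappa e^{-ny}\phi_\lambda(s),\qquad E_2=e^{-\beta\lambda'y}\phi_{\lambda'}(s),
\]
we have $V\le E_1+ME_2$ for $y\ge Y$. If in addition $V\ge V_0>0$ and $T_*=1$, then $V\ge E_1-ME_2$, and \eqref{F1}--\eqref{F3} hold.
\end{proposition}
\begin{proof}
Take $\lambda<\lambda'<\min(\lambda_*,2\lambda)$ with $\beta\lambda'\le n+1$. Then $\epsilon:=\mu(\lambda')-\beta\lambda'$ is positive. For $E=E_1\pm ME_2$ and $s>0$,
\[
(\partial_y-1+\cL)E=\pm\epsilon ME_2.
\]
For $s\ge0$, Lemma \ref{lem:eigen} shows that $|E_1|$ is comparable to $e^{-\lambda\zeta}$, and $E_2$ to $e^{-\lambda'\zeta}$. Let $M$ be large. Then the claimed inequalities are strict for $y=Y$ and for $s\le0$.

At a point with $s>0$ and $ME_2\le|E_1|$, the variable $\zeta$ is large. There $|E|\le\frac12$, and $|E\,\cL E|\le CE_1^2\le CE_2$ with $C$ independent of $M$. So $\pm\cN[E]>0$ by \eqref{eq:split}. This excludes a first contact with the lower barrier, since there $E=V>0$. It also excludes a first contact with the upper barrier at which $E<0$. If the upper barrier satisfies $0\le E<1$, then $\cL E\ge(n+1)E\ge0$, and again $\cN[E]>0$.

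The two bounds and Lemma \ref{lem:eigen} give \eqref{F1} and \eqref{F3}. For each large $R$, they also give $V\ge k>0$ for $\zeta\in[R,R+1]$ and $y\ge Y'$, where $\sigma(Y')\ge R+1$. By Lemma \ref{lem:pos}, $V$ has no first contact with the constant $\min(\epsilon_0k,\frac12V_0(Y'))$ in the region $\zeta\le R$, $y\ge Y'$. This proves \eqref{F2}.
\end{proof}

\subsection{The case $n>\mu_*$}
Here $\lambda=\lambda_*$ and $e^{\lambda s-\mu y}=y^{3/2}e^{-\lambda\zeta}$. By \eqref{eq:Linf} and $\mu'(\lambda)=\beta$,
\begin{equation}\label{eq:conj}
(\partial_y-1+\cL_\infty)\big(e^{\lambda s-\mu y}v(y,\zeta)\big)=e^{\lambda s-\mu y}\,\cP v,
\end{equation}
where
\[
\cP v=v_y+\frac3{2\lambda y}v_\zeta-\int_0^\infty\big(v(\zeta+r)-v(\zeta)-rv_\zeta(\zeta)\big)e^{-\lambda r}\nu(r)\,dr.
\]
Let $d=\frac12\int_0^\infty r^2e^{-\lambda r}\nu\,dr$ and $\eta=\zeta/\sqrt y$. For $\zeta>0$ define
\[
G=\frac{\zeta e^{-\eta^2/(4d)}}{y^{3/2}},\qquad H=\frac{\zeta^{1/2}(1+\eta)^{-9/2}}{y^{3/2}},\qquad\Theta=\frac{\zeta^{-3/2}(1+\eta)^{-5/2}}{y^{3/2}}.
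\]

\begin{lemma}\label{lem:lin}
There are $R>1$ and $B,c,C>0$ such that, for all large $Y$, the function $H_Y=H+4B(Y^{-1/4}-y^{-1/4})G$ satisfies
\[
\cP H_Y\ge c\,\Theta,\qquad|\cP G|\le Cy^{-1/4}\Theta\qquad\text{for }y\ge Y,\ \zeta\ge R.
\]
\end{lemma}
\begin{proof}
By Taylor's formula,
\[
\cP v=v_y-d\,v_{\zeta\zeta}+O\Big(y^{-1}|v_\zeta|+\sup_{\zeta'\ge\zeta}|v_{\zeta\zeta\zeta}|\Big).
\]
We have $G_y=d\,G_{\zeta\zeta}$, and the remainder for $G$ is $O(y^{-5/2}e^{-\eta^2/(8d)})$. This proves the second bound.

For $H$ the remainder is $O(\Theta/\zeta)$. Write $H=y^{-5/4}F(\eta)$ with $F=\eta^{1/2}(1+\eta)^{-9/2}$. Then
\[
H_y-d\,H_{\zeta\zeta}=y^{-9/4}\big(-dF''-\tfrac\eta2F'-\tfrac54F\big).
\]
The bracket is asymptotic to $\frac d4\eta^{-3/2}$ at $0$ and to $\frac34\eta^{-4}$ at infinity. So it is at least $3c\,\eta^{-3/2}(1+\eta)^{-5/2}-B\eta e^{-\eta^2/(4d)}$ for some $c$ and $B$. For large $R$ we get $\cP H\ge2c\,\Theta-By^{-5/4}G$. The derivative of the coefficient of $G$ in $H_Y$ cancels the last term.
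\end{proof}

Choose $\lambda'$ with $\mu(\lambda')+1=3(n+1)$, and define
\[
E_0=e^{-ny}\phi_{\lambda'}(s),\qquad E^\pm=y^{3/2}e^{-\lambda\zeta}\big(G\pm2\sqrt R\,H_Y\big)\pm e^{-\mu y}.
\]
Since $n>\mu$, there is $\delta\in(0,\beta/2)$ such that, for large $y$,
\begin{equation}\label{eq:E0}
E_0\le e^{-(\mu+\delta)y}\qquad\text{if }s\le\delta y.
\end{equation}
For large $Y$, the following hold in the region $y\ge Y$, $\zeta\ge R$.
\begin{enumerate}
\item[(a)] If $s\ge\delta y$, then
\[
\pm(\partial_y-1+\cL)E^\pm\ge c\,\zeta^{-4}e^{-\lambda\zeta},\qquad|E^-|+|\cL E^-|\le C\zeta e^{-\lambda\zeta},\qquad\cL E^+\ge0.
\]
\item[(b)] If $s\le\delta y$, then $\pm E^\pm\ge e^{-\mu y}$.
\item[(c)] As $Y\to\infty$, $E^\pm-e^{-\lambda\zeta}(\zeta\pm2\sqrt{R\zeta})$ tends to $0$ uniformly.
\end{enumerate}
For the first bound in (a), use \eqref{eq:conj}, Lemma \ref{lem:lin} and $y^{3/2}\Theta\ge c\zeta^{-4}$. The errors from \eqref{eq:Ldiff} and from the term $e^{-\mu y}$ are $O(e^{-cy}e^{-\lambda\zeta})$, and they are absorbed because $\zeta\le Cy$. The last bound in (a) holds because $E^+$ decreases in $\zeta$ for $\zeta>1/\lambda$. In (b) we have $\zeta\ge\beta y/2$, and so $G\le H$. The other statements follow directly from the definitions.

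\begin{proposition}\label{prop:pulled}
Let $n>\mu_*$. There is $Y_0=Y_0(\alpha,n)$ such that for all $Y\ge Y_0$ and $k_0>0$ there is $k>0$ with the following property. Suppose that
\[
V(Y,\cdot)\ge k_0,\qquad-ke^{-ny}<V_0(y)\le Ce^{-ny}\quad\text{for }y\ge Y.
\]
Then there are $K,k_1>0$ such that, for $y\ge Y$ and $t<T_*$,
\begin{align}
-kE_0<V&<KE_0,\label{eq:b0}\\
kE^-<V&<KE^+\qquad\text{if }\zeta\ge R,\label{eq:b1}\\
V&>k_1\qquad\quad\ \text{if }\zeta\le5R.\label{eq:b2}
\end{align}
In particular, \eqref{F1} and \eqref{F2} hold.
\end{proposition}
\begin{proof}
\emph{Upper bounds.} For large $K$ they hold at $y=Y$ and for $s\le0$. Since $V<1$, the upper bound in \eqref{eq:b1} also holds at $\zeta=R$. From $\cL E_0=3(n+1)E_0$ we get $\cN[KE_0]>0$ wherever $KE_0<1$. So $V<KE_0$. By \eqref{eq:E0} and (b), this gives $V<KE^+$ for $s\le\delta y$. For $s\ge\delta y$, (a) and \eqref{eq:split} exclude a first contact with $KE^+$.

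\emph{Lower bounds.} By (c), there is $c_1>0$ such that for large $Y$
\[
E^-<0\ \text{ at }\zeta=R,\qquad E^-\ge c_1\ \text{ for }\zeta\in[5R,5R+1],\qquad E^-\ge-\epsilon_0c_1\ \text{ for }\zeta\ge5R.
\]
By (a) and \eqref{eq:split}, we can choose $k$ so small that $k|E^-|<\min(k_0,\frac12)$, and that $\cN[kE^-]<0$ for $s\ge\delta y$. Let $k_1=\epsilon_0c_1k$. The three lower bounds hold at $y=Y$ and for $s\le0$.

Consider the least $y$ at which one of them fails. There all three hold with non-strict inequality, and so $V\ge-\frac12$. A contact in \eqref{eq:b0} would have $kE_0\le\frac12$, and then
\[
\cN[-kE_0]=(n+1)kE_0\Big(1-\frac3{1+kE_0}\Big)<0.
\]
So \eqref{eq:b0} is still strict. By \eqref{eq:E0} and (b), there is then no contact in \eqref{eq:b1} with $s\le\delta y$. There is none at $\zeta=R$, by \eqref{eq:b2}, and none elsewhere, since $\cN[kE^-]<0$. Finally, Lemma \ref{lem:pos}, applied with $s_1=\sigma(y)-5R$ and with $c_1k$ in place of $k$, excludes a contact in \eqref{eq:b2}. This closes the bootstrap.

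Property \eqref{F1} follows from \eqref{eq:b1} and \eqref{eq:b2}. So does \eqref{F2}, because $E^-$ converges as $y\to\infty$, locally uniformly in $\zeta$, to a function that is positive for $\zeta\ge5R$.
\end{proof}

\subsection{Behind the front}
\begin{proposition}\label{prop:behind}
Suppose that $T_*=1$ and that \eqref{F1} and \eqref{F2} hold. Then for large $y$ and $0\le t<1$,
\[
c\,(1-t+e^{-\sigma(y)})^{-\alpha}\le A(t,y)\le C(1-t+e^{-\sigma(y)})^{-\alpha}.
\]
\end{proposition}
\begin{proof}
Increase $Y$ so that for $y\ge Y$ we have $V\ge c_2>0$ if $\zeta\le0$, and $W\ge\frac12$ if $\zeta\ge R_1$, where $R_1>0$ is fixed and $\sigma(Y)\ge R_1+1$. Recall that $W\le2$, and that $A$ is bounded for $y=Y$ and for $t\le0$.

We first claim that for small $\theta>0$,
\begin{equation}\label{eq:theta}
W\le C\min(1,e^{\theta\zeta}).
\end{equation}
For large $C$, a first contact must have $y>Y$ and $\zeta<0$. There $W_y\ge0$, and by \eqref{eq:Ldiff}
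\[
\cL W\ge-C'W\int_0^\infty(e^{\theta r}-1)e^{\alpha r}\nu\,dr\ge-C'\theta W,
\]
where $C'$ depends only on $\alpha$. For small $\theta$ this contradicts $WW_y+\cL W\le-c_2W$.

Next we improve $\theta$. Assume \eqref{eq:theta}, fix $y_1\ge Y$, and let $\tau=e^{-\sigma(y_1)}$. For $Y\le y\le y_1$ we have $D^\alpha A+AA_y\le g(1-t)$, where
\[
g(r)=Cr^{-2\alpha}\min\big(1,(r/\tau)^{2\theta}\big).
\]
The maximum principle for $A-I^\alpha[g(1-\cdot)]$ on this strip gives
\[
A(t,y_1)\le C+C\int_0^\infty r^{\alpha-1}g(r+1-t)\,dr.
\]
If $2\theta<\alpha$, the integral is at most $C\tau^{-2\theta}(1-t)^{2\theta-\alpha}$, and \eqref{eq:theta} holds with $2\theta$. Starting from $\theta=2^{-i}\cdot\frac34\alpha$ with $i$ large, we reach $\theta=\frac34\alpha$. For this value $g$ is decreasing, and the integral is at most $\int_0^\infty r^{\alpha-1}g\,dr=C\tau^{-\alpha}$. Together with $A\le2a$, this is the upper bound.

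For the lower bound let $\tau=e^{-\sigma(y)}$, $t_1=1-e^{R_1}\tau$ and $t_0=1-2e^{R_1}\tau$. For $t\le t_1$ we have $A\ge a/2$. Suppose that $A(\cdot,y)$ first reaches a small value $\epsilon\tau^{-\alpha}$ after $t_1$ at time $t_2$. In \eqref{eq:marchaud} at $t_2$, the interval $[t_1,t_2]$ contributes at most $0$, the interval $[t_0,t_1]$ at most $-c\tau^{-2\alpha}$, and the rest at most $C\epsilon\tau^{-2\alpha}$. But $D^\alpha A=-u_xA\ge-L\epsilon\tau^{-\alpha}$ by \eqref{eq:max}. This is impossible for small $\epsilon$.
\end{proof}

\section{Convergence to the profile}\label{sec:conv}
\subsection{The leading edge when $n>\mu_*$}
\begin{proposition}\label{prop:edge}
In the setting of Proposition \ref{prop:pulled}, if $T_*=1$, then \eqref{F3} holds.
\end{proposition}
\begin{proof}
\emph{A linear equation.} By \eqref{eq:Linf}, both $bW$ and $b$ solve $\frac12\partial_y(w^2)+(\cL_\infty+1)w=w^2$ for $s>0$. Let $Z=b^2(V-\frac12V^2)$. Let $\chi(s)$ be smooth, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. Subtracting the two equations gives, for all $s$,
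\begin{equation}\label{eq:Z}
(\partial_y-1+\cL_\infty)(\chi Z)=(\cL_\infty+1)(\chi Z-bV)+(1-\chi)(\cL_\infty+1)(bV).
\end{equation}
Let $\varphi(s)$ be a smooth probability density supported in $[-\rho,\rho]$, with $\rho\le1$. Put $\omega=e^{\lambda s-\mu y}\,\varphi*(\chi Z)$, which vanishes for $s\le-1$. We claim that for $i=0,1,2$,
\begin{equation}\label{eq:omega}
|\partial_\zeta^i\omega|\le\begin{cases}C(G+H),&\zeta\ge R,\\ Cy^{-3/2}e^{\lambda\zeta},&\zeta\le R,\end{cases}
\qquad\quad|\partial_\zeta^i\cP\omega|\le Cy^{-3/2}e^{-c|\zeta|}.
\end{equation}
The first bound follows from \eqref{eq:b1} and \eqref{eq:b2} for $s\ge\delta y$, and from \eqref{eq:b0} and \eqref{eq:E0} for $s\le\delta y$. For the second bound, the same estimates and Lemma \ref{lem:ode} give
\begin{align*}
|\chi Z-bV|&\le C\big(e^{-\alpha s}|V|+V^2\big)\le Ce^{-(\lambda+c)\zeta_+}&&\text{for }s\ge\delta y,\\
|\chi Z|+|bV|&\le C(1+e^{-\alpha s})e^{-(\mu+\delta)y}&&\text{for }s\le\delta y.
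\end{align*}
Also, $e^{-(\mu+\delta)y}\le Ce^{-(\lambda+c)\zeta_+}$ for $s\ge-1$. Convolve \eqref{eq:Z} with $\varphi$, and move $\cL_\infty$ and all derivatives onto the smooth factors. Since $\int\min(r,1)e^{\alpha r}\nu\,dr<\infty$, the result is $O(e^{-(\lambda+c)\zeta_+})$ for $s\ge-1$. By \eqref{eq:conj} this proves the claim.

\emph{The diffusive limit.} In the variables $y$ and $z=\beta y-s$, the operator $\cP$ is $\partial_y$ plus a Fourier multiplier with symbol
\[
\Psi(\xi)=\int_0^\infty(1-e^{ir\xi}+ir\xi)e^{-\lambda r}\nu(r)\,dr.
\]
We have $\operatorname{Re}\Psi\ge c\min(\xi^2,1)$, $|\Psi|\le C\xi^2$ and $\Psi=d\xi^2+O(|\xi|^3)$. By \eqref{eq:omega}, the $W^{2,1}$ norms of $\omega$ and $\cP\omega$ are $O(y^{-1/2})$ and $O(y^{-3/2})$. Duhamel's formula on $[y/2,y]$ gives
\[
|\hat\omega(y,\xi)|\le C\min\big(y^{-1/2},\,y^{-3/2}\xi^{-2}\big).
\]
Let $\omega_N(y,z)=N\omega(Ny,\sqrt Nz)$. Locally uniformly in $y>0$, we have $|\hat\omega_N|\le C(1+\xi^2)^{-1}$, and the equation gives $|\partial_y\hat\omega_N|\le C$. So the $\omega_N$ are equicontinuous. By \eqref{eq:omega}, they converge along a sequence $N\to\infty$, uniformly in $z$ and locally uniformly in $y$.

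The limit $\omega_\infty$ vanishes for $z\le0$. For $z>0$ it solves $\partial_y\omega_\infty=d\,\partial_z^2\omega_\infty$, and $|\omega_\infty|\le CG(y,z)$. Represent it from time $y'$ by the Dirichlet heat kernel of the half-line. As $y'\to0$, the measures $z\,\omega_\infty(y',z)\,dz$ stay bounded and concentrate at $0$. Hence $\omega_\infty$ is a multiple of the normal derivative of that kernel. That is, $\omega_\infty=K_\varphi G$ for a constant $K_\varphi$.

\emph{Return to bounded $\zeta$.} Let $\epsilon>0$. For large $N$ in our sequence,
\[
|\omega-K_\varphi G|\le\epsilon N^{1/4}H=\epsilon N^{-1}F(\eta)\qquad\text{at }y=N,\ \zeta\ge R.
\]
This follows from \eqref{eq:omega} if $\eta$ is small or large, and from the convergence for the remaining $\eta$. We now compare $\pm(\omega-K_\varphi G)$ with $2\epsilon N^{1/4}H_N$ for $y\ge N$ and $\zeta\ge R$. If $N$ is large, the barrier is strictly larger at $y=N$ and at $\zeta=R$. It is also larger for large $\zeta$, where $\omega=0$. Moreover $|\cP(\omega-K_\varphi G)|\le C\Theta$. So Lemma \ref{lem:lin} and the maximum principle for $\cP$ give $|\omega-K_\varphi G|\le2\epsilon N^{1/4}H_N$. Consequently, for fixed $\zeta\ge R$,
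\begin{equation}\label{eq:moll}
\limsup_{y\to\infty}\big|e^{\lambda\zeta}\,\varphi*V-K_\varphi\zeta\big|\le8B\epsilon\zeta+C_{\epsilon,\varphi}\sqrt\zeta.
\end{equation}

It remains to remove $\varphi$. By \eqref{eq:V}, the function $w=aV$ solves
\[
w_y+\frac{D^\alpha w}{aW}=\Big(1+\frac1W\Big)w.
\]
Near a point $(y,s)$ with $\zeta$ large, rescale time by $e^{-s}$. By \eqref{F1} and Lemma \ref{lem:holder},
\[
\limsup_{y\to\infty}|\varphi*V-V|\le C\rho^{\delta_0}\zeta e^{-\lambda\zeta},
\]
with $C$ independent of $\varphi$. Together with \eqref{eq:moll}, this shows that $K_\varphi$ has a limit $K_0$ as $\rho\to0$, and that \eqref{F3} holds with this $K_0$. It is positive by \eqref{eq:b1}.
\end{proof}

\subsection{Uniqueness of the blowup limit}
\begin{proposition}\label{prop:limit}
Suppose that $T_*=1$, that $u_x$ is locally bounded on $[0,1]\times[-e^{-Y},0)$, and that \eqref{F1}--\eqref{F3} hold. Let $\tau_y=K_0^{1/\lambda}e^{-\sigma(y)}$. Then
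\[
\tau_y^\alpha A(1-\rho\tau_y,y)\to\Phi(\rho)\qquad\text{as }y\to\infty,
\]
locally uniformly in $\rho\ge0$, where $\Phi$ has the properties stated in Theorem \ref{thm:profile}.
\end{proposition}
\begin{proof}
By the integral equation, $A$ extends continuously to $t=1$. For $y_i\to\infty$, the functions
\[
A_i(t,y)=\tau_{y_i}^\alpha A(1+\tau_{y_i}t,\,y_i+y),\qquad t\le0,
\]
solve the first equation in \eqref{eq:A} for $t>-1/\tau_{y_i}$. By Proposition \ref{prop:behind}, they are uniformly bounded for bounded $y$, and locally bounded away from $0$. By Lemma \ref{lem:holder}, a subsequence converges locally uniformly on $(-\infty,0]\times\R$ to a positive function $\bar A$. Write $\bar A=a_*|t|^{-\alpha}(1-\bar V)$, and now let $\zeta=\beta y+\log|t|$. By \eqref{F2} and \eqref{F3},
\begin{equation}\label{eq:limit}
\inf_{\zeta\le R}\bar V>0\ \text{ for every }R,\qquad\zeta^{-j}e^{\lambda\zeta}\bar V\to1\ \text{ as }\zeta\to\infty,\text{ uniformly in }y.
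\end{equation}

Let $\bar A$ and $\bar A'$ be two such limits with the same $\lambda$, possibly coming from different solutions. Fix $\theta\in(0,1)$, and put $B_1(t,y)=\theta^\alpha\bar A(\theta t,y)$ and $B_2=\bar A'$. Then $B_1$ is also a limit of solutions, and its leading edge in \eqref{eq:limit} is multiplied by $\theta^{-\lambda}>1$. So there is $R$ such that $B_1<B_2$ for $\zeta\ge R$. For $\zeta\le R$ we have
\begin{equation}\label{eq:gap}
B_1+B_2\le(2-\epsilon)a_*|t|^{-\alpha}
\end{equation}
with some $\epsilon>0$. Let $p=\lambda+2\alpha-1$ and
\[
Q(y)=\int_{-\infty}^0(B_1^2-B_2^2)_+|t|^p\,dt.
\]
The integrand vanishes for $|t|\ge e^{R-\beta y}$, so $Q(y)\le Ce^{-\lambda\beta y}=Ce^{-\mu y}$ for all $y\in\R$.

The truncated operators in \eqref{eq:marchaud} satisfy Kato's inequality $D^\alpha w_+\le\mathbf 1_{\{w>0\}}D^\alpha w$. Hence two positive solutions $A,A'$ of \eqref{eq:A} satisfy, in the weak sense,
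\[
\tfrac12\partial_y(A^2-A'^2)_++D^\alpha(A-A')_+\le(A^2-A'^2)_+.
\]
For $y$ in a bounded interval, test this with $\psi(t)=(-t)_+^p$, cut off smoothly to the left of the support of $(B_1-B_2)_+$. The adjoint derivative $c_\alpha\int_0^\infty(\psi(t)-\psi(t+r))r^{-1-\alpha}dr$ is bounded and integrable, so we can pass to the limit. On the support of $(B_1-B_2)_+$ the adjoint derivative equals
\[
\frac{\Gamma(p+1)}{\Gamma(p+1-\alpha)}|t|^{p-\alpha}=(\mu+2)a_*|t|^{p-\alpha}.
\]
By \eqref{eq:gap} we obtain $\frac12Q'\le Q-\frac{\mu+2}{2-\epsilon}Q$. So $Q'\le-(\mu+\epsilon')Q$ for some $\epsilon'>0$. Since $e^{\mu y}Q$ is bounded as $y\to-\infty$, this forces $Q=0$.

Thus $B_1\le B_2$. Letting $\theta\to1$ and exchanging the two limits, we get $\bar A=\bar A'$. So the whole family converges, to a limit that depends only on $\alpha$ and $\lambda$. Set $\Phi(\rho)=\bar A(-\rho,0)$. Its stated properties follow from \eqref{eq:limit}.
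\end{proof}

Replacing $y_i$ by $y_i+y$ in this proof shows that $\bar A(t,y)=e^{\alpha\beta y}\Phi(e^{\beta y}|t|)$. So the limit is exactly self-similar.

\section{Proof of the main results}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:crit}]
Define $m$ as in the theorem, with $m=0$ if $u_0$ has no zeros. Then $m=0$ exactly when $u_0\le0$ to the left and $u_0\ge0$ to the right of every zero, that is, when $\sgn u_0$ is nondecreasing.

Let $\epsilon>m$, and suppose that $T_*<T_\alpha\epsilon^{-1/\alpha}$. The set $\{S\ge\epsilon\}$ is compact and contains no zero of $u_0$, so $|u|\le C|u_0|$ there by \eqref{eq:max}. Elsewhere the same bound holds by Lemma \ref{lem:chord}. This contradicts Proposition \ref{prop:lip}. Letting $\epsilon\to m$ gives the lower bound on $T_*$, and $T_*=\infty$ if $m=0$.

Now let $m>0$. After a reflection, there are $x_1<z$ with $u_0>0$ on $[x_1,z)$ and $u_0(z)=0$. Let $M(t)=\int_{x_1}^z(x-x_1)u\,dx$. Since $u(t,z)=0$, integration by parts and the Cauchy--Schwarz inequality give
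\[
D^\alpha M=\int_{x_1}^zf(u)\,dx\ge cM^2,\qquad M(0)>0.
\]
So $cM\ge a_{cM(0)}$, which blows up in finite time. But $M$ is bounded by \eqref{eq:max}. Hence $T_*<\infty$. By Theorem \ref{thm:lwp} and \eqref{eq:max}, $u_x$ is unbounded below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Normalize as in Section \ref{sec:vars}. We have $S(0)=m$, and outside any neighborhood of the origin $S\le m'$ for some $m'<m$. Theorem \ref{thm:crit} gives $T_*\ge1$, so $T_*=1$. The rest of (1) follows from Lemma \ref{lem:ode}, Lemma \ref{lem:chord} with $\epsilon=m'$, and Proposition \ref{prop:lip}.

Next, $V_0=(\kappa/m)e^{-ny}+O(e^{-(n+1)y})$, and Lemma \ref{lem:chord} with $\epsilon=m$ gives $V\ge V_0>0$ for large $y$. So \eqref{F1}--\eqref{F3} hold, by Proposition \ref{prop:sub} if $n<\mu_*$, and by Propositions \ref{prop:pulled} and \ref{prop:edge} if $n>\mu_*$.

Consider a sequence $(t,x)\to(1,0^-)$, and let $\rho=(1-t)/\tau_y$. If $\rho$ stays bounded, \eqref{eq:asym} is Proposition \ref{prop:limit}. If $\rho\to\infty$, then $V\to0$ by \eqref{F1}, while $b\to1$ and $\rho^\alpha\Phi(\rho)\to a_*$. So \eqref{eq:asym} holds again. The side $x>0$ follows by reflection, and (3) is the case $t=T_*$.
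\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
(1) Let $\bar u_0$ be the centered datum, and let $\bar V_0$ be its function $V_0$. Translate $x_*$ to the origin, and normalize both data as in Section \ref{sec:vars}. They remain close in $W^{2,\infty}$, and they now have the same value and slope at $0$.

Since $\mu_*<1$, we can use Proposition \ref{prop:pulled} with $n=1$. Fix $Y\ge Y_0$ so that $\bar u_0'<0$ for $|x|\le e^{-Y}$ and $\bar V_0>0$ for $y\ge Y$. Let $k_0=\frac12\bar V_0(Y)$, and let $k$ be given by the proposition. If $u_0$ is close enough to $\bar u_0$, then:
\begin{itemize}
\item $u_0'<0$ for $|x|\le e^{-Y}$, and $S\le m'<m$ outside the interval $|x|<e^{-Y}$;
\item $V(Y,\cdot)\ge V_0(Y)\ge k_0$, by Lemma \ref{lem:chord};
\item $|V_0-\bar V_0|<ke^{-y}$ for $y\ge Y$, by Taylor's formula.
\end{itemize}
So the proposition applies for $t<T_*$, and likewise on the side $x>0$. It gives $|u|\le2a(t)|x|$ for $|x|\le e^{-Y}$, and Lemma \ref{lem:chord} bounds $u/u_0$ elsewhere. By Proposition \ref{prop:lip}, $T_*<1$ is impossible. So $T_*=1$.

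By \eqref{eq:max} and Lemma \ref{lem:chord}, $|u|\le C|u_0|$ up to time $1$ outside any neighborhood of the origin. So $u_x$ is bounded there. We conclude by Propositions \ref{prop:edge} and \ref{prop:limit}, as in the previous proof.

(2) Normalize, and suppose that both conclusions hold. Since $\rho^\alpha\Phi(\rho)<a_*$ and $b\to1$, \eqref{eq:asym} implies $\liminf V\ge0$ as $(y,s)\to(\infty,\infty)$. After a reflection we have $u_0''(0)>0$, so $V_0=\kappa e^{-y}+O(e^{-2y})$ with $\kappa<0$. Proposition \ref{prop:sub} with $n=1$ gives $V\le-ce^{-\lambda\zeta}+Ce^{-\lambda'\zeta}$ for $s\ge0$. This is a negative constant along any line on which $\zeta$ is constant and large, a contradiction.
\end{proof}

\appendix
\section{Local well-posedness}\label{ap:lwp}
\begin{theorem}\label{thm:lwp}
For $u_0\in\mathcal D$, equation \eqref{eq:CL} has a unique maximal solution. If $T_*<\infty$, then $u_x$ is unbounded on $[0,T_*)\times\Omega$.
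\end{theorem}
\begin{proof}
Let $v=I^\alpha g$, where $g$ is bounded with values in a Hilbert space. Then
\begin{equation}\label{eq:energy}
\|v\|^2\le2I^\alpha\langle v,g\rangle.
\end{equation}
For $g\in C_c^\infty(0,\infty)$ this follows from \eqref{eq:marchaud} and $\|v(t)\|^2-\|v(t')\|^2\le2\langle v(t),v(t)-v(t')\rangle$. The general case follows by approximation in $L^p$ with $p>1/\alpha$.

Let $v=u-u_0$ and $N(v)=-\partial_xf(u_0+v)$. The usual commutator and composition estimates give, for $k\ge2$,
\begin{equation}\label{eq:moser}
\langle v,N(v)\rangle_{H^k}\le C_k(\|v\|_{L^\infty})\,(1+\|v_x\|_{L^\infty})(1+\|v\|_{H^k}^2).
\end{equation}
Also $\langle v-v',N(v)-N(v')\rangle_{L^2}\le C\|v-v'\|_{L^2}^2$ on bounded subsets of $H^2$. Uniqueness follows from \eqref{eq:energy} and the singular Gr\"onwall lemma \cite[Lemma 7.1.1]{Henry}.

Suppose that $v$ is a solution on $[0,t_1]$, where $0\le t_1\le T$, and that $\|v\|_{H^2}\le R$ there. Let $J_\epsilon$ be a Friedrichs mollifier. By Picard iteration, solve $v_\epsilon=I^\alpha g_\epsilon$, where $g_\epsilon=N(v)$ on $[0,t_1]$ and $g_\epsilon=J_\epsilon N(J_\epsilon v_\epsilon)$ afterwards. In \eqref{eq:energy} for $H^2$, the interval $[0,t_1]$ contributes at most $C(R,T)$. So by \eqref{eq:moser}, $v_\epsilon$ exists and is bounded in $H^2$ on $[0,t_1+t_2]$, uniformly in $\epsilon$, where $t_2=t_2(R,T)>0$. Gr\"onwall's lemma then bounds every $H^k$ norm, and shows that $v_\epsilon$ is Cauchy in $L^2$. The limit extends the solution to $[0,t_1+t_2]$.

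Taking $t_1=0$ gives existence. If $T_*<\infty$ and $u_x$ is bounded, then \eqref{eq:max}, \eqref{eq:energy} and \eqref{eq:moser} bound $\|v\|_{H^2}$ on $[0,T_*)$. The solution then extends past $T_*$, a contradiction.
\end{proof}

\section{The fractional Riccati equation}\label{ap:ode}
\begin{proof}[Proof of Lemma \ref{lem:ode}]
By \eqref{eq:power}, $\bar a_T(t)=a_*(T-t)^{-\alpha}$ solves $D^\alpha\bar a_T=\bar a_T^2$ on $(-\infty,T)$. The difference $e_T=\bar a_T-a$ increases on $(-\infty,0]$ from the value $-m$. For $t>0$ it solves $D^\alpha e_T=(\bar a_T+a)e_T$. Put
\[
\Sigma_T(t_1,t)=\int_{-\infty}^{t_1}\frac{e_T(t')}{(t-t')^{1+\alpha}}\,dt'.
\]
At any zero $t>0$ of $e_T$, the equation gives $\Sigma_T(t,t)=0$. We claim that if $t_1$ is the first nonnegative time at which $e_T\le0$, then
\begin{equation}\label{eq:Sigma}
\Sigma_T(t_1,t)<0\qquad\text{for all }t>t_1.
\end{equation}
This is clear if $t_1=0$. Otherwise $\Sigma_T(t_1,t_1)=0$, and $e_T$ changes sign exactly once before $t_1$, from negative to positive. Since $(t_1-t')/(t-t')$ strictly decreases in $t'$, \eqref{eq:Sigma} follows.

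We next show that $e_1>0$ on $[0,1)$. If not, let $t_1<1$ be as above for $T=1$, and take $t_2>t_1$ close to $t_1$. If the maximum of $e_1$ over $[t_1,t_2]$ were nonnegative and attained at some $t>t_1$, we would have
\[
D^\alpha e_1(t)\ge\frac{e_1(t)}{\Gamma(1-\alpha)(t-t_1)^\alpha}-c_\alpha\Sigma_1(t_1,t)>(\bar a_1+a)e_1(t).
\]
So $e_1<0$ on $(t_1,t_2]$. Fix $t_3\in(t_1,t_2)$. By continuity, for $T<1$ close to $1$ we have $e_T<0$ on $[t_3,t_2]$, and $\Sigma_T(t_3,t)<0$ for $t\in[t_2,1]$. A first zero $t\in(t_2,T)$ of $e_T$ would have $\Sigma_T(t,t)<0$. So $a>\bar a_T$ on $(t_2,T)$, and $a$ blows up before time $1$. This is a contradiction. Hence $b<1$.

For $T>1$ close to $1$, the function $e_T$ has a first positive zero $t_1(T)<1$. Since $e_T>e_1>0$ would hold on all of $[0,1)$ if $\bar a_T$ were larger than $\bar a_1$, note that in fact $\bar a_T<\bar a_1$; what we use is that $e_T\to e_1$ locally uniformly, so that $t_1(T)\to1$ as $T\to1$. By \eqref{eq:Sigma} with $t=1$ and Fatou's lemma,
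\[
a_*\int_0^\infty(1-b(s))e^{2\alpha s}\,ds=\int_0^1\frac{e_1(t)}{(1-t)^{1+\alpha}}\,dt\le\int_{-\infty}^0\frac{m\,dt}{(1-t)^{1+\alpha}}=\frac m\alpha.
\]
Finally, let $s\ge1$ and $\epsilon=1-b(s)$. Since $e^{\alpha s}b(s)$ is nondecreasing, $1-b\ge\epsilon/3$ on $[s-\epsilon/2,s]$. Therefore $\epsilon^2e^{2\alpha s}\le C$.
\end{proof}

\end{document}
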